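\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmIntro}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[On the Lascar Ranks of Expansions of Free Abelian Groups]{On the Lascar Ranks of Superstable Expansions of Free Abelian Groups}
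\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Lascar ranks of the superstable expansions of $(\Z,+,0)$ are
precisely $1$ and the ordinals $\omega^\alpha\cdot n$ with
$1\le\alpha<(2^{\aleph_0})^+$ and $1\le n<\omega$. Each countable rank in this
list, for instance $\omega\cdot2$, is obtained by naming a single set of
integers, whereas sets of natural numbers only give powers of $\omega$. Our
methods also determine the possible ranks for every finitely generated free
abelian group.
\end{abstract}

\maketitle

\section{Introduction}

This paper belongs to the study of how much structure can be added to the group
of integers without destroying its stability. Among superstable expansions the
basic measure of complexity is the Lascar rank, and one would like to know which
values it takes.

The first results are due to Palac\'in and Sklinos \cite{PS}. They showed that a
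proper superstable expansion of $(\Z,+,0)$ cannot have finite rank, and that
naming the powers of a natural number $q\ge2$ gives rank $\omega$; this example
was found independently by Poizat \cite{PoizatGen}. Conant and Pillay \cite{CP}
extended the first result to stable expansions of finite weight, and many more
examples of rank $\omega$ followed, see for instance \cite{Conant,LP}. Ranks
beyond $\omega$ were reached by Conant, d'Elb\'ee, Halevi, Jimenez and
Rideau-Kikuchi \cite{CEHJR}, who place an arbitrary countable superstable
structure on a very sparse set of integers. Recently Gioiello
\cite[Theorem B]{Gio1} computed the rank of these expansions. It is always a power
of $\omega$, and with the graphs of \cite{Gio2} one obtains in this way every
countable power of $\omega$.

On the other hand, the theory of Berline and Lascar \cite{BL} only forces the rank
to be a monomial $\omega^\alpha\cdot n$. To our knowledge no example with $n\ge2$
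was known. Our main result is that all coefficients occur, and that the exponent
is restricted only by cardinality. We write $\cc=2^{\aleph_0}$.

\begin{thmIntro}\label{T1}
An ordinal is the Lascar rank of a superstable expansion of $(\Z,+,0)$ if and only
if it is $1$ or $\omega^\alpha\cdot n$, with $1\le\alpha<\cc^+$ and $1\le n<\omega$.
\end{thmIntro}

Thus the coefficient, which must be $1$ when $\alpha=0$ by \cite{PS}, is
arbitrary for all other exponents. For a single unary predicate, the answer
depends on whether negative integers are allowed.

\begin{thmIntro}\label{T2}
The Lascar ranks of the superstable structures $(\Z,+,0,A)$ are:
\begin{enumerate}[(a)]
\item as $A$ ranges over the subsets of $\Z$, exactly $1$ and the ordinals
$\omega^\alpha\cdot n$ with $1\le\alpha<\omega_1$ and $1\le n<\omega$;
\item as $A$ ranges over the subsets of $\N$, exactly the ordinals
$\omega^\alpha$ with $0\le\alpha<\omega_1$.
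\end{enumerate}
\end{thmIntro}

The proof of (b) also gives a negative answer, for superstable expansions, to a
question of Conant \cite[Question 4.7]{Conant}. For free abelian groups of higher
rank we obtain:

\begin{thmIntro}\label{T3}
Let $e\ge1$. An ordinal is the Lascar rank of a superstable expansion of
$(\Z^e,+,0)$ if and only if it has the form
$$\omega^{\alpha_1}\cdot n_1+\ldots+\omega^{\alpha_k}\cdot n_k+m,$$
where $\cc^+>\alpha_1>\ldots>\alpha_k\ge1$, the $n_i$ are positive integers,
$k,m\ge0$ and $1\le k+m\le e$.
\end{thmIntro}

The necessity of the conditions in Theorems \ref{T1} and \ref{T3} follows quickly
from \cite{BL} and \cite{PS}, and we claim no novelty for it; the reader should
compare \cite{Gio1}, which also deals with finitely generated abelian groups. Our
contribution lies in the converse. The usual route to superstability, through the
theorem of Casanovas and Ziegler \cite{CZ}, requires the new predicate to be
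small, while for $n\ge2$ we name a set $X$ with $X+X=\Z$. We use instead
Hrushovski's predimension method \cite{Hru}, with a predimension modelled on that
of the fields with black points of Poizat \cite{PoizatCarre} and Baldwin and
Holland \cite{BH}; see also \cite{JKP}. Amalgamation produces groups of infinite
rational dimension, so the main point is to realize the resulting theory on $\Z$
itself. We do so by solving systems of linear conditions one after another at
rapidly increasing scales, in the spirit of Hall's construction of infinite
difference sets \cite{Hall}. The idea of controlling the exponent by a structure
placed on a sparse set comes from \cite{CEHJR,Gio1}.

\section{Restrictions on the rank}

In this section we prove that the conditions of Theorem \ref{T3} are necessary. We
use basic stability theory and the theory of stable groups freely, see
\cite{Pillay,PoizatGroups}. The Lascar rank of a structure is the supremum of the
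ranks $\U(p)$ of its $1$-types. In a group it is the rank of the generic types.
The natural sum of ordinals is denoted by $\oplus$. Recall that the ordinals below
$\omega^\alpha$ are closed under $\oplus$, and that the Lascar inequalities read
$$\U(a/Bb)+\U(b/B)\le\U(ab/B)\le\U(a/Bb)\oplus\U(b/B),$$
with equality on the right when $a$ and $b$ are independent over $B$. In a stable
theory, the rank of a tuple from a $\emptyset$-definable set can be computed in
the induced structure on that set. We need three further results.

\begin{fact}[{\cite[Chapter II]{Shelah}}]\label{F:bound}
The Lascar rank of a superstable theory $T$ is less than $|T|^+$.
\end{fact}

\begin{fact}[\cite{BL}, see {\cite[Chapter 6]{PoizatGroups}}]\label{F:BL}
A saturated superstable abelian group of rank $\omega^\alpha\cdot n+\gamma$, with
$1\le n<\omega$ and $\gamma<\omega^\alpha$, has a definable subgroup of rank
$\omega^\alpha\cdot n$.
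\end{fact}

\begin{fact}[{\cite[Theorem 2.3]{PS}}]\label{F:PS}
A superstable expansion of $(\Z^e,+,0)$ of finite rank has rank at most $e$.
\end{fact}

\begin{proposition}\label{P:nec}
The rank of a superstable expansion of $(\Z^e,+,0)$ has the form given in Theorem
\ref{T3}.
\end{proposition}
\begin{proof}
A countable set carries only $\cc$ relations, so the rank is below $\cc^+$ by
Fact \ref{F:bound}. Write it in Cantor normal form as in Theorem \ref{T3}. Clearly
$k+m\ge1$, and we prove $k+m\le e$ by induction on $e$. The case $k=0$ is Fact
\ref{F:PS}. So let the rank be $\omega^{\alpha_1}\cdot n_1+\gamma$ with
$\gamma<\omega^{\alpha_1}$; we may assume $\gamma>0$.

In a saturated extension $\Gamma$, take a definable subgroup $H$ of rank
$\omega^{\alpha_1}\cdot n_1$. The Lascar inequalities give $\U(\Gamma/H)=\gamma$.
If $H'$ is an automorphic image of $H$, then $H/(H\cap H')$ has rank at most
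$\gamma$, so $H\cap H'$ has the same rank as $H$ and thus finite index in it. By the
Baldwin--Saxl chain condition, the intersection of all such $H'$ is
$\emptyset$-definable and of finite index in $H$. So we may assume that $H$ is
$\emptyset$-definable. Replacing $H$ by $\{x:tx\in H\}$ for a suitable $t\ge1$,
again a change of finite index, we may also assume that $\Z^e/(H\cap\Z^e)$ is
torsion-free. As $H\cap\Z^e$ and the quotient are both infinite, the quotient is
isomorphic to $\Z^{e'}$ with $1\le e'<e$. Its induced structure has rank $\gamma$,
whence $k-1+m\le e'$ by induction.
\end{proof}

\section{Superstable expansions of rank $\omega^\alpha\cdot n$}\label{S:main}

We now turn to the construction. For an infinite superstable structure $\cQ$, let
$\lambda(\cQ)$ be the supremum of the ranks of the types of all finite tuples.
Taking independent tuples, we see that these ranks are closed under $\oplus$. Hence
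the supremum is not attained, and it equals $\omega^\alpha$ for some $\alpha\ge1$.
It is not affected by naming constants.

\begin{proposition}\label{P:main}
Let $e,n\ge1$ and let $\cQ$ be a countably infinite superstable structure. There
are sets $X,Q\subseteq\Z^e$ and a copy of $\cQ$ with universe $Q$ such that
$(\Z^e,+,0,X,\cQ)$ is superstable of Lascar rank $\lambda(\cQ)\cdot n$.
\end{proposition}

We divide the proof into several lemmata. Put $\lambda=\lambda(\cQ)$, $G=\Z^e$ and
$u=(1,0,\ldots,0)$, and let $\|\cdot\|$ be the maximum norm. We may assume that the
language of $\cQ$ is relational and has size at most $\cc$.

\begin{definition}
A \emph{form} over an abelian group $A$ is an expression $\ell(\bar y)+c$, where
$c\in A$ and the \emph{linear part} $\ell(\bar y)$ is an integer linear combination
of the variables $\bar y=(y_1,\ldots,y_m)$. A finite, possibly empty, set of forms
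is an \emph{admissible system} if, for every $k$, any $k$ of its members include at
least $k/n$ whose linear parts are linearly independent.
\end{definition}

Fix a list $(m_s,F_s)_{s\ge1}$, where $F_s$ is an admissible system over $G$ in
$m_s\ge1$ variables, in which every such pair occurs infinitely often. We define
elements $b_{s,0},\ldots,b_{s,m_s}$ and a finite set $X_s\subseteq G$ by recursion
on the \emph{stage} $s$. Let $R_s$ be the least integer $\ge s$ bounding the norms
of all $b_{t,i}$ and all elements of $X_t$, for $t<s$. Choose the $b_{s,i}$ among
the positive multiples of $s!\,u$ so that:
\begin{enumerate}
\item[$(*)$] if $h$ is a combination of the forms in
$F_s\cup\{y_0,\ldots,y_{m_s}\}$ with integer coefficients in $[-s,s]$, and the
linear part of $h$ is non-zero, then $\|h(b_{s,0},\ldots,b_{s,m_s})\|>sR_s$.
\end{enumerate}
There are finitely many such $h$, so $b_{s,i}=K^{i+1}u$ works for a large multiple
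$K$ of $s!$. Now set
$$q_s=b_{s,0},\qquad X_s=\{f(b_{s,1},\ldots,b_{s,m_s}):f\in F_s\},$$
and let $X=\bigcup_sX_s$ and $Q=\{q_s:s\ge1\}$. By $(*)$ the $q_s$ are distinct,
and $Q$ and the sets $X_s$ are pairwise disjoint. Transport $\cQ$ to $Q$ along any
bijection. Let $T$ be the theory of $(G,+,0,X,\cQ)$, with constants for the
elements of $G$.

It is convenient to work in a nonstandard universe. Take a structure in which
arithmetic and all the data above are definable, and a special elementary
extension of it whose cardinality has large cofinality. Its reducts, also those
relativized to definable sets, are then highly saturated and strongly homogeneous
\cite[Section 10.4]{Hodges}. Let $\Gamma,X^*,Q^*,\cQ^*$ be the extensions of
$G,X,Q,\cQ$. Then $(\Gamma,+,0,X^*,\cQ^*)$ is a monster model of $T$. Types,
automorphisms and models refer to $T$, and models are small elementary
substructures of $\Gamma$. In particular $G$ is a model. Stages may now be
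nonstandard, but the word ``finite'' keeps its standard meaning.

The quotient $\Gamma/G$ is a $\Q$-vector space. By a \emph{subspace} we mean the
preimage of one of its vector subspaces, that is, a pure subgroup of $\Gamma$
containing $G$. We write $\gen Y$ for the subspace generated by $Y$, and
$\dim(Y/A)$ for the linear dimension of $Y$ over a subspace $A$. Put
$\Gamma^0=\bigcap_{m\ge1}m\Gamma$. It contains $b_{s,i}$ for all nonstandard $s$,
and so it contains $Q^*\setminus G$.

\begin{definition}
The elements of $X^*\cup Q^*$ are called \emph{marked}. For $Y\subseteq\Gamma$ put
$w(Y)=|Y\cap X^*|+n\,|Y\cap Q^*|$. A subspace $A$ is \emph{closed} if
$$w(Y)\le n\cdot\dim(Y/A)$$
for every finite set $Y$ of marked points outside $A$.
\end{definition}

For a nonstandard stage $s$, let $\Gamma_s$ be the subspace of all $a$ such that
$\|a\|\le kR_s$ for some standard $k$. These subspaces increase with $s$, and
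everything constructed before stage $s$ lies in $\Gamma_s$.

\begin{lemma}\label{L:scales}
Let $s$ be nonstandard. The elements $b_{s,i}$ are linearly independent over
$\Gamma_s$, and $w(Y)\le n\cdot\dim(Y/\Gamma_s)$ for every finite set $Y$ of marked
points of stages $\ge s$. Consequently $\Gamma_s$ and $G$ are closed.
\end{lemma}
\begin{proof}
The first assertion follows from $(*)$, as $s$ exceeds every standard integer. Take
$k$ points of $X_s$. By transfer of admissibility, at least $k/n$ of them are
values of forms with linearly independent linear parts. These forms do not involve
$y_0$, so by $(*)$ their values together with $q_s$ are linearly independent over
$\Gamma_s$. This proves the inequality for $Y\subseteq X_s\cup\{q_s\}$. In general,
split $Y$ into sets $Y_1,\ldots,Y_j$ of stages $s\le s_1<\ldots<s_j$. Since
$Y_1,\ldots,Y_{i-1}\subseteq\Gamma_{s_i}$, we get
$$\dim(Y/\Gamma_s)\ge\sum_i\dim(Y_i/\Gamma_{s_i})\ge w(Y)/n.$$
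Marked points outside $\Gamma_s$ have stage $\ge s$, so $\Gamma_s$ is closed.
Finally, if $Y$ is a finite set of marked points outside $G$, then its least stage
$s$ is nonstandard, and $\dim(Y/G)\ge\dim(Y/\Gamma_s)$.
\end{proof}

\begin{lemma}\label{L:descent}
Let $A\subseteq N$ be closed subspaces, let $\bar b$ be a finite tuple linearly
independent over $N$, and put $B=A+\gen{\bar b}$. Suppose that $N+B$ is closed and
that its marked points outside $N$ lie in $B$. Then $B$ is closed, and
$B\setminus A$ and $(N+B)\setminus N$ have the same marked points.
\end{lemma}
\begin{proof}
The last assertion holds because $B\cap N=A$. Let $Y$ be a finite set of marked
points outside $B$. Then $Y\setminus N$ is disjoint from $N+B$, and the independence
of $\bar b$ over $N$ gives
$$\dim(Y/B)\ge\dim(Y\cap N/A)+\dim(Y\setminus N/N+B)\ge w(Y)/n.\qedhere$$
\end{proof}

The next lemma takes the place of amalgamation.

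\begin{lemma}\label{L:rich}
Let $A$ be a small closed subspace, $F$ an admissible system over $A$ in $m$
variables, and $\bar r\in\Gamma^m$. There is $\bar b\in\Gamma^m$, linearly
independent over $A$ and congruent to $\bar r$ modulo $\Gamma^0$, such that
$B=A+\gen{\bar b}$ is closed and the marked points of $B\setminus A$ are exactly
the elements $f(\bar b)$ for $f\in F$. All of them belong to $X^*$.
\end{lemma}
\begin{proof}
By saturation, $A$ and $\bar r$ lie in $\Gamma_s$ for all large enough $s$. The
system $\{f(\bar y+\bar r):f\in F\}$ is admissible, so by transfer it equals $F_s$,
with $m_s=m$, for some such nonstandard $s$. Put
$\bar b=(b_{s,1},\ldots,b_{s,m})+\bar r$. This tuple is linearly independent over
$\Gamma_s$ and congruent to $\bar r$ modulo $\Gamma^0$, and
$X_s=\{f(\bar b):f\in F\}\subseteq B\setminus\Gamma_s$.

Let $Y$ be a finite set of marked points outside $\Gamma_s\cup X_s$. Its elements
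other than $q_s$ have stage $>s$. Moreover $q_s\notin\Gamma_s+B$, and both $q_s$ and
$\Gamma_s+B$ lie in $\Gamma_{s+1}$. By Lemma \ref{L:scales},
$$\dim(Y/\Gamma_s+B)\ge|Y\cap\{q_s\}|+\dim(Y\setminus\{q_s\}/\Gamma_{s+1})\ge w(Y)/n.$$
Applied to singletons, this shows that the marked points of
$(\Gamma_s+B)\setminus\Gamma_s$ are those of $X_s$. It also shows that $\Gamma_s+B$
is closed. Now apply Lemma \ref{L:descent} with $N=\Gamma_s$.
\end{proof}

We now set up the usual predimension calculus. For subspaces $A\subseteq B$ which
are finite-dimensional extensions of a common closed subspace, $B\setminus A$ has
finitely many marked points, and we put
$$\delta(B/A)=n\cdot\dim(B/A)-w(B\setminus A).$$
This is additive in towers, and it is non-negative if $A$ is closed. If $C$ is a
finite-dimensional extension of a closed $A$, and $D\supseteq A$ is closed, then
\begin{equation}\label{E:sub}
0\le\delta(C+D/D)\le\delta(C/C\cap D).
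\end{equation}
The second inequality is an equality if and only if all marked points of $C+D$ lie
in $C\cup D$.

Given a closed $A$ and a finite tuple $\bar a$, let $d(\bar a/A)$ be the minimum of
$\delta(C/A)$ over the finite-dimensional extensions $C$ of $A$ containing $\bar a$.
By additivity, every $C$ attaining the minimum is closed. Take such a $C$ of least
dimension. If $D$ is closed and contains $A$ and $\bar a$, then \eqref{E:sub} gives
$\delta(C\cap D/A)\le\delta(C/A)$, so $C\subseteq D$. Thus $C$ is the smallest closed
subspace containing $A$ and $\bar a$. We denote it by $\cl(A\bar a)$.

\begin{remark}\label{R:closed}
(1) Every model $M$ is closed. Indeed, for $\bar a$ in $M$ the set $\cl(G\bar a)$ is
countable and invariant under automorphisms fixing $\bar a$, so it lies in $M$. For
finite $Y$ we have $\dim(Y/M)=\dim(Y/\cl(G\bar a))$ for a suitable such $\bar a$.

(2) Let $A$ be closed and let $\bar q$ be a tuple of $k$ distinct elements of
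$Q^*\setminus A$. Then
$0\le\delta(A+\gen{\bar q}/A)\le n\cdot\dim(\bar q/A)-nk\le0$. Hence $\bar q$ is
linearly independent over $A$, and $A+\gen{\bar q}$ is closed and has no marked
points other than $\bar q$ and those of $A$.
\end{remark}

Call $\sigma\colon A\to A'$ a \emph{good map} if it is a group isomorphism between
small closed subspaces which fixes $G$ pointwise, preserves $X^*$, $Q^*$ and their
complements, and is $\cQ^*$-elementary on $Q^*\cap A$.

\begin{lemma}\label{L:good}
Good maps are elementary.
\end{lemma}
\begin{proof}
We start with an observation on groups. Let $\sigma\colon A\to A'$ be an
isomorphism of subspaces fixing $G$. Each $a\in A$ has the form $g+ma_1$ with
$g\in G$ and $a_1\in A$, for any $m\ge1$, so $\sigma(a)-a\in\Gamma^0$. Suppose that
$\bar b$ and $\bar b'$ are linearly independent over $A$ and $A'$ respectively, and
congruent modulo $\Gamma^0$. The extension of $\sigma$ to the group generated by $A$
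and $\bar b$ that sends $\bar b$ to $\bar b'$ preserves cosets of $\Gamma^0$, hence
divisibility in $\Gamma$. So it extends to an isomorphism
$A+\gen{\bar b}\to A'+\gen{\bar b'}$.

Good maps are partial isomorphisms and are closed under inverses. It therefore
suffices to extend a good map $\sigma\colon A\to A'$ to $B=\cl(Aa)$, for any
$a\in\Gamma$. Let $\bar q$ enumerate $Q^*\cap(B\setminus A)$, and choose $\bar q'$
realizing the image under $\sigma$ of its $\cQ^*$-type over $Q^*\cap A$. Both tuples
lie in $\Gamma^0$. By Remark \ref{R:closed}(2) and the observation, $\sigma$ extends
to a good map $A+\gen{\bar q}\to A'+\gen{\bar q'}$.

We may thus assume that all marked points of $B\setminus A$ are in $X^*$. Clearing
denominators, choose a basis $\bar b$ of $B$ over $A$ such that these points are the
values $f(\bar b)$ of a set $F$ of forms over $A$. As $A$ is closed, $F$ is
admissible, and hence so is $\sigma(F)$. Apply Lemma \ref{L:rich} to $A'$ and
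$\sigma(F)$, with $\bar r=\bar b$, to obtain $\bar b'$. The extension of $\sigma$
sending $\bar b$ to $\bar b'$ is a good map with domain $B$.
\end{proof}

\begin{corollary}\label{C:ss}
The theory $T$ is superstable, and the structure it induces on $Q^*$ is $\cQ^*$ with
constants for $Q$.
\end{corollary}
\begin{proof}
Let $M$ be a model with $|M|\ge2^{\cc}$, let $a\in\Gamma$ and $C=\cl(Ma)$. Let
$\bar q$ enumerate $Q^*\cap(C\setminus M)$, and complete it to a basis $\bar q\bar b$
of $C$ over $M$. By Lemma \ref{L:good} and the observation in its proof, $\tp(a/M)$
is determined by the $\cQ^*$-type of $\bar q$ over $Q^*\cap M$, the class of $\bar b$
modulo $\Gamma^0$, and the linear equations over $M$ expressing $a$ and the finitely
many points of $X^*\cap(C\setminus M)$ in this basis. As $\cQ$ is superstable and
$|\Gamma/\Gamma^0|=\cc$, there are at most $|M|$ possibilities.

By Remark \ref{R:closed}(2), two tuples from $Q^*$ with the same $\cQ^*$-type over
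$Q$ correspond under a good map. The second assertion follows by compactness.
\end{proof}

It remains to compute the rank. We begin with the upper bound.

\begin{lemma}\label{L:upper}
For every model $M$ and finite tuple $\bar a$ we have
$\U(\bar a/M)<\lambda\cdot(d(\bar a/M)+1)$. Moreover, every $1$-type has rank at
most $\lambda\cdot n$.
\end{lemma}
\begin{proof}
Let $C=\cl(M\bar a)$ and let $\bar q$ enumerate $Q^*\cap(C\setminus M)$. Writing
$\U_\cQ$ for the rank in $\cQ^*$, put
$$\rho(\bar a/M)=\lambda\cdot d(\bar a/M)+\U_\cQ(\bar q/Q^*\cap M)+\dim(C/M).$$
This ordinal is invariant under automorphisms and less than
$\lambda\cdot(d(\bar a/M)+1)$.

\smallskip\noindent\emph{Claim. If $N\supseteq M$ is a model, then
$\rho(\bar a/N)\le\rho(\bar a/M)$, and equality holds for at most one extension of
$\tp(\bar a/M)$ to $N$.}\smallskip

By \eqref{E:sub}, and since $M$ is closed,
$$d(\bar a/N)\le\delta(C+N/N)\le\delta(C/C\cap N)\le\delta(C/M)=d(\bar a/M).$$
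If one of these inequalities is strict, then $\rho(\bar a/N)<\rho(\bar a/M)$.
Otherwise $C+N$ is closed and all its marked points lie in $C\cup N$. As
$\cl(N\bar a)$ contains $C$, it equals $C+N$, and so
$$\rho(\bar a/N)=\lambda\cdot d(\bar a/M)+\U_\cQ(\bar q/Q^*\cap N)+\dim(C/C\cap N).$$
This is at most $\rho(\bar a/M)$. Equality forces $C\cap N=M$, and forces $\bar q$ to
be independent from $Q^*\cap N$ over $Q^*\cap M$ in $\cQ^*$. Suppose that equality
holds both for $\bar a$ and for $\tau(\bar a)$, where $\tau$ is an automorphism over
$M$. Then $\tau|_C$ and the identity on $N$ combine to a group isomorphism
$C+N\to\tau(C)+N$ preserving $X^*$ and $Q^*$. It is $\cQ^*$-elementary on
$Q^*\cap(C+N)$, because types over the model $Q^*\cap M$ of the theory of $\cQ$ are
stationary. So it is a good map, and $\tp(\bar a/N)=\tp(\tau(\bar a)/N)$. This proves
the claim.

\smallskip
If $N$ is $|M|^+$-saturated and strongly $|M|^+$-homogeneous and $\tp(\bar a/N)$
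forks over $M$, then this type has at least two conjugates under
$\mathrm{Aut}(N/M)$. By the claim, $\rho(\bar a/N)<\rho(\bar a/M)$. The Lascar rank
can be computed using extensions to such models only, so
$\U(\bar a/M)\le\rho(\bar a/M)$ by induction. This gives the first assertion.

Now let $a$ be a single element. For any model $M$ we have $d(a/M)\le n$. If equality
holds, then $\cl(Ma)=M+\gen a$ has no marked points outside $M$, and so
$\rho(a/M)=\lambda\cdot n+1$. Hence, if $N$ is as above for $M=G$ and $\tp(a/N)$ forks
over $G$, then $\rho(a/N)<\rho(a/G)\le\lambda\cdot n+1$, which implies $d(a/N)<n$
and $\U(a/N)<\lambda\cdot n$. Therefore $\U(a/G)\le\lambda\cdot n$.
\end{proof}

\begin{lemma}\label{L:lower}
Some $1$-type has rank at least $\lambda\cdot n$.
\end{lemma}
\begin{proof}
Let $0\le k<n$ and let $M$ be a model. By Lemma \ref{L:rich} there is
$x\in\Gamma^0\setminus M$ such that $M+\gen x$ is closed and its marked points
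outside $M$ are exactly $x+u,\ldots,x+ku$, all in $X^*$. By Lemma \ref{L:good} this
description determines a complete type $p_k|M$. By Lemma \ref{L:descent} these types
are compatible as $M$ varies. Their union is an invariant global type, so $p_k|M$ is
the non-forking extension of $p_k=p_k|G$. Ranks below are taken over $G$.

We first show that $\U(p_0)\ge\lambda$. Let $\bar q$ be a tuple of distinct elements
of $Q^*\setminus G$, and let $h\in\Gamma^0$ be their sum. Since $Q^*\setminus G$ is
linearly independent, $\bar q$ is algebraic over $h$. If $M$ contains $h$ and $x$
realizes $p_0|M$, then so does $x+h$. Hence
$$\U(\bar q)=\U(h)\le\U(p_0)\oplus\U(p_0).$$
By Corollary \ref{C:ss} the ordinals $\U(\bar q)$ are cofinal in $\lambda$, which is
a power of $\omega$. So $\U(p_0)\ge\lambda$.

Next, let $\bar x=(x_1,\ldots,x_n)$, where $x_i$ realizes $p_{n-1}|M_i$ for a model
$M_i$ containing $x_1,\ldots,x_{i-1}$. By repeated use of Lemma \ref{L:descent}, the
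subspace $C=\gen{\bar x}$ is closed, and its marked points outside $G$ are the
$x_i+ju$ with $1\le i\le n$ and $1\le j<n$. Thus $\delta(C/G)=n^2-n(n-1)=n$.

Put $g=x_1+\ldots+x_n$. Let $B\subseteq C$ be a subspace containing $g$ and exactly
$k$ of the $x_i$. If $k=n$ then $B=C$. If $k<n$ then $\dim(B/G)\ge k+1$, so
$$\delta(B/G)\ge n(k+1)-k(n-1)\ge n.$$
As $\cl(Gg)\subseteq C$, we get $d(g/G)\ge n$. It follows that $\gen g$ is closed, has
no marked points outside $G$, and satisfies $\delta(C/\gen g)=0$. In particular $g$
realizes $p_0$. Since $\U(\bar x)\ge\U(g)\ge\lambda$ and $\U(\bar x)$ is the natural
sum of $n$ copies of $\U(p_{n-1})$, we have $\U(p_{n-1})\ge\lambda$, and therefore
$\U(\bar x)\ge\lambda\cdot n$.

Finally, take a model $N$ containing $g$ and independent from $\bar x$ over $Gg$. By
\eqref{E:sub}, and since $\gen g$ is closed,
$$d(\bar x/N)\le\delta(C/C\cap N)\le\delta(C/\gen g)=0.$$
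So $\U(\bar x/g)=\U(\bar x/N)<\lambda$ by Lemma \ref{L:upper}. From
$\lambda\cdot n\le\U(\bar x)\le\U(\bar x/g)\oplus\U(g)$ we conclude that
$\U(g)\ge\lambda\cdot n$.
\end{proof}

Corollary \ref{C:ss} and Lemmata \ref{L:upper} and \ref{L:lower} together prove
Proposition \ref{P:main}. Taking for $\cQ$ a pure set, we already obtain all the
ranks $\omega\cdot n$.

\begin{remark}\label{R:variants}
(1) If $n\ge2$, the system $\{y,a-y\}$ is admissible for every $a\in G$, so $X+X=G$.
Yet $X$ is not generic, since its elements satisfy $d(x/G)<n$.

(2) If $n=1$, we may also run the construction with all $F_s$ empty, letting $m_s$
take each value infinitely often. Then $X=\emptyset$, and Lemma \ref{L:rich} holds
for the empty system, which is the only one to which it is then applied. So for
$e=n=1$, Proposition \ref{P:main} holds with $X=\emptyset$ and $Q\subseteq\N$. This
case is the kind of expansion treated in \cite{CEHJR,Gio1}.
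\end{remark}

Our last ingredient is a supply of structures $\cQ$. They must be countable even
when their rank is not.

\begin{lemma}\label{L:supply}
For every $1\le\alpha<\cc^+$ there is a countably infinite superstable structure
$\cQ_\alpha$ with $\lambda(\cQ_\alpha)=\omega^\alpha$.
\end{lemma}
\begin{proof}
Let $\cQ_1$ be a pure set. Given $\cQ_\alpha$, Proposition \ref{P:main} with $e=n=1$
gives a countable superstable group of rank $\omega^\alpha$. This rank is attained,
so the group can serve as $\cQ_{\alpha+1}$.

Let $\alpha$ be a limit. Since $|\alpha|\le\cc$, there are infinite sets
$A_\beta\subseteq\N$, for $1\le\beta<\alpha$, with pairwise finite intersections. Let
$\cQ_\alpha$ have universe $\N$, a constant for each element, a predicate for each
$A_\beta$, and a copy of $\cQ_\beta$ on $A_\beta$, in pairwise disjoint relational
languages. In a monster model, the extensions $A_\beta^*$ of the $A_\beta$ are
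pairwise disjoint outside $\N$. Hence any automorphism of $\cQ_\beta^*$ fixing
$A_\beta$ pointwise extends by the identity to an automorphism of the monster model.
So does any permutation of the points outside $\N\cup\bigcup_\beta A_\beta^*$.

It follows that the type over a model $M$ of a tuple from $A_\beta^*$ is determined
by its $\cQ_\beta^*$-type over $A_\beta^*\cap M$, and that at most one non-algebraic
$1$-type over $M$ lies in no $A_\beta^*$. Counting types over models of size at
least $2^\cc$, we see that $\cQ_\alpha$ is superstable. The induced structure on
$A_\beta$ is $\cQ_\beta$ with constants, and the remaining type has rank $1$. So every
element, and hence every finite tuple, has rank below $\omega^\alpha$, while
$\lambda(\cQ_\alpha)\ge\omega^\beta$ for all $\beta<\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Necessity is Proposition \ref{P:nec} with $e=1$. The pure group has rank $1$, and
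Proposition \ref{P:main} applied to $\cQ_\alpha$ gives rank $\omega^\alpha\cdot n$.
\end{proof}

\section{Generalizations}

In this section we treat groups of higher rank and expansions by one unary
predicate. The former only require taking products.

\begin{proof}[Proof of Theorem \ref{T3}]
Necessity is Proposition \ref{P:nec}. Conversely, write $e=e_1+\ldots+e_{k+m}$ with
all $e_i\ge1$. For $i\le k$, Proposition \ref{P:main} and Lemma \ref{L:supply} give a
superstable expansion of $\Z^{e_i}$ of rank $\omega^{\alpha_i}\cdot n_i$. For $i>k$,
take the pure group $\Z^{e_i}$, which has rank $1$. Expand $\Z^e=\bigoplus_i\Z^{e_i}$
by naming the summands together with these structures. The result is
bi-interpretable with the disjoint union of the $k+m$ structures, an element
corresponding to the tuple of its components. So it is superstable, and by the
Lascar inequalities its rank is the natural sum of their ranks.
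\end{proof}

Following Conant \cite{Conant}, a set $A\subseteq\Z$ is \emph{sufficiently sparse} if
there is no $k$ for which the sums of at most $k$ elements of $A\cup-A$ cover a
non-trivial subgroup. A formula is \emph{bounded} if it is equivalent to a formula of
the language of groups preceded by quantifiers ranging over $A$.

\begin{fact}[{\cite[Corollary 4.5]{Conant}}]\label{F:sparse}
If $A$ is sufficiently sparse, then every formula of $(\Z,+,0,A)$ is bounded.
\end{fact}

Conant asked whether some $A\subseteq\N$ gives a stable expansion in which not all
formulas are bounded. We show that no superstable expansion does.

\begin{proposition}\label{P:N}
Let $A\subseteq\N$ be such that $(\Z,+,0,A)$ is superstable. Then $A$ is sufficiently
sparse and the Lascar rank is a power of $\omega$.
\end{proposition}
\begin{proof}
By Proposition \ref{P:nec} the rank is $\omega^\alpha\cdot n$, with $n=1$ if
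$\alpha=0$. Work in a monster model $(\Gamma,+,0,A^*)$. By the chain condition, a
uniformly definable family of subgroups of $\Z$ has only finitely many members. By
elementarity, every non-trivial definable subgroup of $\Gamma$ has finite index.

We claim that all elements of $A^*$ have rank below $\omega^\alpha$. If not, there is
a type $p$ of rank exactly $\omega^\alpha$ over a model $M$ which contains
$x\in A$. Let $(a_i)$ be a Morley sequence of $p$ and put $s_k=a_1+\ldots+a_k$. Since
$\U(s_{k+1}/Ma_{k+1})=\U(s_k/M)$, the ranks $\U(s_k/M)$ are non-decreasing, and they
are at least $\omega^\alpha$. Write
$$\U(a_1\ldots a_k/Ms_k)=\omega^\alpha\cdot i+\gamma,\qquad
\U(s_k/M)=\omega^\alpha\cdot j+\gamma',$$
with $i,j$ finite and $\gamma,\gamma'<\omega^\alpha$. As $j\ge1$, the Lascar
inequalities give
$$\omega^\alpha\cdot(i+j)+\gamma'\le\omega^\alpha\cdot k\le
\omega^\alpha\cdot(i+j)+(\gamma\oplus\gamma').$$
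Thus $\gamma'=0$. Since $j\le n$, there is $k$ with $\U(s_{k+1}/M)=\U(s_k/M)$, and
then $s_{k+1}$ is independent from $a_{k+1}$ over $M$. Let $\mathbf q$ and
$\mathbf q'$ be the global non-forking extensions of $\tp(s_k/M)$ and
$\tp(s_{k+1}/M)$. We obtain $a+\mathbf q=\mathbf q'$ for every realization $a$ of $p$,
so the stabilizer of $\mathbf q$ is non-trivial. Being an intersection of definable
subgroups, it has bounded index, and $\mathbf q$ is generic. Hence finitely many
translates of the $k$-fold sumset of $A$ cover $\Z$. This is impossible, as that
sumset is contained in $\N$. The claim follows.

By the claim, every element algebraic over $A^*\cup N$, for a model $N$, has rank
below $\omega^\alpha$ over $N$. In particular $A$ is sufficiently sparse, because
non-trivial subgroups are generic.

We finish as in the proof of \cite[Theorem 2]{PS}. Suppose that $n\ge2$. Then a
generic type over $\Z$ has a forking extension $\tp(b/N)$ of rank at least
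$\omega^\alpha$, for some model $N$. Let $a$ realize its non-forking extension to
$N$. Neither $a$ nor $b$ is algebraic over $A^*\cup N$, and they have the same residue
modulo every positive integer. By quantifier elimination for $(\Z,+,0)$ with
congruences, they have the same type over $A^*\cup N$ in the language of groups. By
Fact \ref{F:sparse}, $\tp(a/N)=\tp(b/N)$, a contradiction.
\end{proof}

To code our examples by one predicate we need $\cQ$ to have a finite language. This
is provided by the following result, which is not used in Theorems \ref{T1} and
\ref{T3}.

\begin{fact}[\cite{Gio2}]\label{F:graphs}
For every countable limit ordinal $\beta$ there is a superstable graph whose Lascar
rank is $\beta$ and is not attained by any $1$-type.
\end{fact}

\begin{proof}[Proof of Theorem \ref{T2}]
Necessity follows from Theorem \ref{T1}, Fact \ref{F:bound} and Proposition
\ref{P:N}. The empty set gives rank $1$. Let $1\le\alpha<\omega_1$ and $n\ge1$, and let
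$\cQ$ be a countable graph as in Fact \ref{F:graphs} for $\beta=\omega^\alpha$, so that
$\lambda(\cQ)=\omega^\alpha$. Proposition \ref{P:main} gives a superstable structure
$(\Z,+,0,X,Q,E)$ of rank $\omega^\alpha\cdot n$, where $E$ is the edge relation on $Q$.

As in \cite[Theorem E]{CEHJR}, put $S=\{a+b:(a,b)\in E\}$. By $(*)$ we have
$q_{s+1}>2q_s>0$, so a sum of two elements of $Q$ determines the summands up to
order. Hence $E$ is definable from $Q$ and $S$. Let
$$A=\{3x:x\in X\}\cup\{3x+1:x\in Q\}\cup\{3x+2:x\in S\}.$$
Then $(\Z,+,0,A)$ and $(\Z,+,0,X,Q,E)$ have the same definable sets, which proves (a).
If $n=1$, then by Remark \ref{R:variants}(2) we may take $X=\emptyset$, so that
$A\subseteq\N$. This proves (b).
\end{proof}

We close with two questions which our methods do not settle.

\begin{question}\
\begin{itemize}
\item (cf.\ Conant \cite{Conant}) Is there a set $A\subseteq\N$, not sufficiently
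sparse, such that $(\Z,+,0,A)$ is stable? By Proposition \ref{P:N} it could not be
superstable.
\item Does some set of integers arising naturally in number theory give a superstable
expansion of rank $\omega\cdot2$?
\end{itemize}
\end{question}

\end{document}
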